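\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mN}{{\mathbb N}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\oH}{{\overline{H}}}
\newcommand{\tY}{{\tilde Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Barth--Lefschetz theorems for Grassmannians]
{Barth--Lefschetz theorems for subvarieties of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, for Grassmannians of lines, the conjecture of O.~Debarre
that extends Barth's theorem to cumbersome subvarieties: a nonsingular
subvariety of dimension $m$ and codimension $c$, all of whose Schubert
coefficients are positive, has the rational cohomology of the ambient
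space in degrees at most $m-c$. For the other Grassmannians, we show
that restriction is surjective in the same range when the codimension
is small. The proofs rest on a description of the classes annihilated
by a product of hyperplane classes.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be the Grassmannian of $k$-dimensional subspaces of a complex
vector space $V$ of dimension $n$. Let $Y\subset X$ be a nonsingular
irreducible closed subvariety of dimension $m$ and codimension
$c\geq 1$, and consider the restriction maps
$$
H^i(X,\mQ)\to H^i(Y,\mQ).
$$
If $X$ is a projective space, they are bijective for $i\leq m-c$, by a
theorem of W.~Barth \cite{Ba}. For an arbitrary Grassmannian,
A.~Sommese's theorem \cite{So} gives bijectivity for $i\leq n-1-2c$.
This is much less than $m-c=k(n-k)-2c$, and some loss is unavoidable.
For example, the lines on a nonsingular cubic hypersurface of $\mP(V)$
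form a subvariety of codimension $4$, which carries the primitive
cohomology of the cubic in degree $n-4$.

\smallskip

O.~Debarre \cite{Deb} calls $Y$ {\it cumbersome} ({\it encombrante})
if it meets every closed subvariety of dimension $c$. Equivalently,
all the coefficients of
$$
[Y]=\sum_{\vert\lambda\vert=c}\, a_\lambda\,\sigma_\lambda
$$
in the basis of Schubert classes are positive. He proved connectedness
theorems for such subvarieties, and conjectured that they satisfy
Barth's theorem in the whole range $i\leq m-c$. Progress has mainly
concerned divisors. E.~Arrondo and J.~Caravantes \cite{AC} treated the
Picard group in Grassmannians of lines, and N.~Perrin \cite{Pe}
extended their results to isotropic Grassmannians of lines and some
other homogeneous spaces.

\smallskip

We prove the conjecture in all degrees for Grassmannians of lines.

\begin{theorem}\label{lines}
Assume that $k=2$ and that $Y$ is cumbersome. Then the restriction
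$H^i(X,\mQ)\to H^i(Y,\mQ)$ is bijective for all $i\leq m-c$.
\end{theorem}

Thus, in this range, the odd Betti numbers of $Y$ vanish, and
$b_{2e}(Y)=\lfloor e/2\rfloor+1$. The range is $i\leq 2n-4-2c$, against
$i\leq n-1-2c$ in Sommese's theorem. Hypersurfaces of large degree
show that it cannot be extended. Only the two extreme coefficients
$a_{(c)}$ and $a_{(\lceil c/2\rceil,\lfloor c/2\rfloor)}$ enter the
proof.

\smallskip

The method applies to the other Grassmannians as well. When the
codimension is small, it yields the surjectivity predicted by the
conjecture, under a weaker assumption on $[Y]$.

\begin{theorem}\label{small}
Assume that $a_{(c)}\neq 0$ and that
$$
n\geq \max\,(\,2c+4k-3,\ c+k+\lfloor k^2/4\rfloor\,).
$$
Then the restriction $H^i(X,\mQ)\to H^i(Y,\mQ)$ is surjective for all
$i\leq m-c$.
\end{theorem}

Here $a_{(c)}\neq 0$ means that every subspace of $V$ of dimension
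$k-1$ lies in some member of $Y$. We do not settle the conjecture for
$k\geq 3$. Larger codimensions remain open, and we know injectivity
only for $i\leq 2(n-k-c)$. In that range it holds for any $Y$: the
ring $H^*(X,\mQ)$ has no relations in degrees at most $2(n-k)$, so that
multiplication by $[Y]$ is injective.

\smallskip

Let us explain the argument when $k=1$. Following an idea of
P.~Deligne (see \cite{FL}), consider the ruled join $J$ of two copies
of $Y$. It is a $\mP^1$-bundle over $Y\times Y$ that maps to
$\mP(V\oplus V)$, and the diagonal of $Y$ is a linear section of $J$
of codimension $n$. For $\alpha\in H^i(Y,\mQ)$, the class
$\alpha\otimes 1-1\otimes\alpha$ vanishes on that section, and hence
on the nearby ones. If $i\leq m-c$, the Lefschetz theorem for
quasi-projective varieties implies that it vanishes on the complement
of the two contracted sections of $J$. This complement contains the
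punctured affine cone over $Y$. So if $i\geq 1$, then $\alpha$ is
divisible by the hyperplane class, and Barth's theorem follows by
induction on $i$.

\smallskip

For arbitrary $k$, we replace a subspace by $k$ of its points, as in
\cite{ES}. The join then maps to a product of $k$ projective spaces,
and $\alpha\otimes 1-1\otimes\alpha$ has to be multiplied by a
Vandermonde determinant. The Lefschetz theorem fails for sections by
products of linear spaces. But we show that its failure always comes
from a product of fewer factors, which allows an induction on their
number.

\smallskip

Section 1 collects some facts on flag bundles and on general linear
sections. The substitute for the Lefschetz theorem (Theorem
\ref{kernel}) is obtained in Section 2. In Section 3 we apply it to
joins and prove Theorem \ref{small}. Section 4 treats the degrees $1$
and $2$ for Grassmannians of lines, and completes the proof of Theorem
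\ref{lines}.

\medskip

\noindent
{\bf Notation and conventions.} Varieties are defined over $\mC$, and
cohomology has rational coefficients. For a nonsingular variety $M$,
the mixed Hodge structure on $H^d(M)$ has weights at least $d$; we
denote its part of weight $d$ by $\oH^d(M)$. If $M$ is the complement
of a simple normal crossing divisor $\bigcup B_l$ in a nonsingular
projective variety $M'$, then $\oH^d(M)$ is the cokernel of the Gysin
map $\bigoplus_l H^{d-2}(B_l)\to H^d(M')$ (see \cite{D2} \S 3.2).

For a vector bundle $E$, we denote by $\mP(E)$ the bundle of lines in
$E$, and by $\mP(E)^r$ its $r$-fold fiber power over the base. The
pushforward of $c_1(\cO_{\mP(E)}(1))^e$ to the base is
$h_{e+1-\operatorname{rk}(E)}(E)$, where $\sum_e h_e(E)=c(E)^{-1}$.
We denote by $\Gr_r(E)$ the bundle of subspaces of dimension $r$, and
by $\Fl_r(E)$ the bundle of flags
$0=U_0\subset U_1\subset\cdots\subset U_r\subset E$, where $U_j$ has
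rank $j$. On the latter, we put $\eta_j=-c_1(U_j/U_{j-1})$. Finally,
$$
\Delta(T_1,\ldots,T_r)=\prod_{j<l}\,(T_l-T_j).
$$

The tautological subbundle on $X$, or on $Y$, is denoted by $S$. The
class $\sigma_\lambda$ is the Schur polynomial $s_\lambda$ in the
Chern roots of $S^*$. In particular $\sigma_{(e)}=h_e(S)$, and this
vanishes for $e>n-k$. We put $R=H^*(Y)$, and denote by $I$ the ideal
of $R$ generated by $c_1(S),\ldots,c_k(S)$. By induction on the
degree, restriction from $X$ to $Y$ is surjective in all degrees at
most $i$ if and only if $(R/I)^j=0$ for $1\leq j\leq i$.

\section{Preliminaries on flag bundles and linear sections}

The three results of this section are standard; we include their short
proofs. The first one compares flags with tuples of points.

\begin{lemma}\label{vandermonde}
Let $E$ be a vector bundle of rank at least $r$ on a variety $M$, and
let $\xi_1,\ldots,\xi_r$ be the hyperplane classes on $\mP(E)^r$. For
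any polynomial $g$ with coefficients in $H^*(M)$, the class
$\Delta(\xi)g(\xi)$ on $\mP(E)^r$ and the class $g(\eta)$ on
$\Fl_r(E)$ have the same pushforward to $M$.
\end{lemma}

\begin{proof}
The variety $\Fl_l(E)$ is the bundle $\mP(E/U_{l-1})$ over
$\Fl_{l-1}(E)$, and
$$
c(E/U_{l-1})^{-1}=c(E)^{-1}\prod_{j<l}(1-\eta_j).
$$
Hence the pushforward of $\eta_l^e$ from $\mP(E/U_{l-1})$ equals that
of $\xi_l^e\prod_{j<l}(\xi_l-\eta_j)$ from $\mP(E)$. Apply this for
$l=r,r-1,\ldots,1$.
\end{proof}

Next, let $\tY\to Y$ be the bundle of frames of $S$, that is, of
isomorphisms from $\mC^k$ to the fibers of $S$.

\begin{lemma}\label{frames}
The kernel of the pullback $R\to H^*(\tY)$ equals $I$.
\end{lemma}

\begin{proof}
Let $M'\to M$ be a principal $\mC^*$-bundle over a nonsingular
variety, with Chern class $\eta$. The Gysin sequence
$$
H^{d-2}(M)(-1)\to H^d(M)\to H^d(M')\to H^{d-1}(M)(-1)
$$
is exact, and its last term has weights greater than $d$. Taking parts
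of weight $d$, we obtain $\oH^*(M')=\oH^*(M)/(\eta)$.

Now $\tY$ is a tower of $k$ such bundles, with Chern classes
$\pm\eta_1,\ldots,\pm\eta_k$, over a bundle of affine spaces over
$\Fl_k(S)$. The ring $H^*(\Fl_k(S))$ is obtained from
$R[\eta_1,\ldots,\eta_k]$ by identifying the elementary symmetric
functions of the $\eta_j$ with the Chern classes of $S^*$. Therefore
$\oH^*(\tY)=R/I$.
\end{proof}

Finally, consider a nonsingular projective variety $J$ and a morphism
$$
f=(f_1,\ldots,f_r):J\to(\mP^N)^r .
$$
Let $\xi_j$ be the pullback of the hyperplane class under $f_j$. For
$a\in\mN^r$, we put $\vert a\vert=a_1+\cdots+a_r$ and
$\xi^a=\xi_1^{a_1}\cdots\xi_r^{a_r}$. Let $T$ be the product of dual
projective spaces that parametrizes the choices of $a_j$ hyperplanes
in the $j$th factor, for all $j$. For $t\in T$, let $J_t\subset J$ be
the intersection of the pullbacks of these hyperplanes. Over a dense
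open subset $T^\circ$ of $T$, the $J_t$ form a smooth projective family
of subvarieties of codimension $\vert a\vert$, possibly empty.

\begin{lemma}\label{fixed}
For $t\in T^\circ$, the representation of $\pi_1(T^\circ,t)$ in
$H^d(J_t)$ is semisimple. The image of the restriction
$H^d(J)\to H^d(J_t)$ is the subspace of invariants, and its kernel
consists of the classes annihilated by $\xi^a$.
\end{lemma}

\begin{proof}
Semisimplicity is \cite{D2} Th\'eor\`eme 4.2.6. The incidence variety
in $J\times T$ is a fiber product of projective bundles over $J$. So
it is nonsingular and projective, and its cohomology ring is generated
by $H^*(J)$ and $H^*(T)$. The assertion on the image now follows from
the theorem of the fixed part (\cite{D2} Th\'eor\`eme 4.1.1).

The class of $J_t$ in $J$ is $\xi^a$. Thus, $\xi^ax=0$ if and only if
the restriction of $x$ is orthogonal to all invariant classes of
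$J_t$. By semisimplicity, Poincar\'e duality on $J_t$ restricts to a
perfect pairing on invariant classes. This proves the assertion on the
kernel.
\end{proof}

The same proof applies if $T$ parametrizes some further hyperplanes,
which are not used in defining $J_t$.

\section{Classes annihilated by a product of hyperplane classes}

We keep the notation of Lemma \ref{fixed}, with $J$ irreducible, and
fix a degree $d$ and a dense open subset $J^\circ$ of $J$. Let
$$
K_a=\{x\in H^d(J)~\vert~\xi^a x=0\},\qquad
K^\circ=\ker\,(H^d(J)\to H^d(J^\circ)),
$$
and let $e_1,\ldots,e_r$ be the standard basis of $\mN^r$.

\begin{theorem}\label{kernel}
Assume that all fibers of $f:J^\circ\to(\mP^N)^r$ have dimension at
most $\varphi$, and that $d\leq\dim(J)-\varphi-\vert a\vert$. Then
$$
K_a\subseteq K^\circ+\sum_{j=1}^r K_{a-a_je_j}.
$$
\end{theorem}

When $f$ is finite and $J^\circ=J$, this can be deduced from the
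purity theorem of Cattani--Kaplan--Schmid and Kashiwara--Kawai
(\cite{CKS}, \cite{KK}). The related question of when $\xi^a$ has the
hard Lefschetz property is studied in \cite{HX}. We need the case of an
arbitrary open subset, and give a direct proof.

\begin{proof}
It suffices to show that
$$
K_a\subseteq K^\circ+\sum_{j=1}^r K_{a-e_j}
\quad\text{if }a_1,\ldots,a_r\geq 1. \leqno(1)
$$
Indeed, the assumption on $d$ is preserved when $a$ decreases. So we
may apply (1) repeatedly, until only exponents $b\leq a$ with some
$b_j=0$ remain; and then $K_b\subseteq K_{a-a_je_j}$.

We may assume that $B=J-J^\circ$ is a simple normal crossing divisor,
with components $B_l$. For this is achieved by a modification $\mu$
that is an isomorphism over $J^\circ$; moreover $\mu_*\mu^*$ is the
identity, and $\mu_*$ commutes with multiplication by the $\xi_j$ and
with restriction to $J^\circ$.

Choose $a_j$ general hyperplanes in the $j$th factor, and single out
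one of them, for each $j$. Let $M\subset J$ be the section by all the
other hyperplanes, and let $D_1,\ldots,D_r$ be the divisors cut out on
$M$ by the distinguished ones. We may assume that $M$ is not empty,
since otherwise $K_{a-e_1}=H^d(J)$. Then $M$ is nonsingular of
dimension $\dim(J)-\vert a\vert+r$, and $D=D_1+\cdots+D_r$ forms with
$B\cap M$ a simple normal crossing divisor. For
$\Lambda\subseteq\{1,\ldots,r\}$, let $D_\Lambda$ be the intersection
of the $D_j$, $j\in\Lambda$, so that $D_\emptyset=M$. A superscript
$\circ$ will denote the intersection with $J^\circ$.

We claim that
$$
H^q(M^\circ,D^\circ)=0\quad\text{for }q<\dim(M)-\varphi. \leqno(2)
$$
To see this, let $U=M-D$, with the inclusion $u:U^\circ\to U$. Then
$f$ restricts to a proper morphism $g:U\to A$, where $A$ is the product
of the complements of the distinguished hyperplanes, an affine space.
Since $D+(B\cap M)$ has normal crossings, extension by zero across $D$
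commutes with direct image across $B$ for the constant sheaf. Thus,
$$
H^q(M^\circ,D^\circ)=H^q_c(U,Ru_*\mQ)=H^q_c(A,R(gu)_*\mQ).
$$
The fibers of $gu$ have dimension at most $\varphi$, so that
$R(gu)_*\mQ[\dim(M)]$ lies in perverse degrees at least $-\varphi$
(\cite{BBD} 4.2.4). And a perverse sheaf on an affine variety has no
compactly supported cohomology in negative degrees (\cite{BBD}
\S 4.1). This proves (2).

Now consider the spectral sequence of mixed Hodge structures (see
\cite{D3} \S 8.3)
$$
E_1^{p,q}=\bigoplus_{\vert\Lambda\vert=p}H^q(D_\Lambda^\circ)
~\Longrightarrow~H^{p+q}(M^\circ,D^\circ).
$$
The part of weight $d$ of $E_2^{r-1,d}$ survives to the limit. For the
differentials that leave it land in columns $p>r$, which are zero; and
those that reach it come from rows $q>d$, which have weights greater
than $d$. Since $d+r-1<\dim(M)-\varphi$, this part vanishes by (2). In
other words, the sequence
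$$
\bigoplus_{\vert\Lambda\vert=r-2}\oH^d(D_\Lambda^\circ)\to
\bigoplus_{\vert\Lambda\vert=r-1}\oH^d(D_\Lambda^\circ)\to
\oH^d(D_{\{1,\ldots,r\}}^\circ) \leqno(3)
$$
is exact (its first term is zero if $r=1$).

We next let the hyperplanes vary. We have exact sequences
$$
\bigoplus_l H^{d-2}(B_l\cap D_\Lambda)\to H^d(D_\Lambda)\to
\oH^d(D_\Lambda^\circ)\to 0
$$
of monodromy representations, which are semisimple by Lemma
\ref{fixed}. Hence these sequences, and (3) as well, remain exact
after taking invariants. Apply Lemma \ref{fixed} to $J$ and to the
$B_l$, and recall that $K^\circ$ is the sum of the Gysin images of the
$H^{d-2}(B_l)$. It follows that the invariants in
$\oH^d(D_\Lambda^\circ)$ identify with
$$
H^d(J)/(K^\circ+K_{a(\Lambda)}),\quad\text{where }
a(\Lambda)=a-\sum_{j\notin\Lambda}e_j.
$$

Index the terms of (3) by the complements of the sets $\Lambda$. With
a suitable choice of signs, the first map sends an antisymmetric
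family $(v_{jl})$ to $(\sum_l v_{jl})_j$, and the second map sends
$(x_j)$ to $\sum_j x_j$. Now let $x\in K_a$. Then $(x,0,\ldots,0)$ is an
invariant element of the kernel of the second map. Thus, there exist
$v_{jl}=-v_{lj}$ in $H^d(J)$ such that
$$
x-\sum_l v_{1l}\in K^\circ+K_{a-e_1},\qquad
-\sum_l v_{jl}\in K^\circ+K_{a-e_j}\quad(j\geq 2).
$$
The sum of these $r$ classes is $x$. This proves (1).
\end{proof}

\section{Joins}

We return to the subvariety $Y$ of $X$. Let $S$ and $S'$ be the
tautological bundles of the two factors of $Y\times Y$. For
$0\leq r\leq k$, put
$$
J_r=\mP(S\oplus S')^r .
$$
This is a nonsingular projective variety of dimension $2m+r(2k-1)$,
with a natural morphism $J_r\to\mP(V\oplus V)^r$. Its cohomology ring
is generated over $R\otimes R$ by the hyperplane classes
$\xi_1,\ldots,\xi_r$, subject to the relations
$\sum_e c_e(S\oplus S')\,\xi_j^{2k-e}=0$.

\begin{lemma}\label{relation}
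For any $\alpha\in R$, we have in $H^*(J_k)$:
$$
(\xi_1\cdots\xi_k)^n\,\Delta(\xi)\,(\alpha\otimes 1-1\otimes\alpha)=0.
$$
\end{lemma}

\begin{proof}
Let $g$ be a polynomial with rational coefficients, and let $\gamma$
be the pushforward of $(\xi_1\cdots\xi_k)^n\Delta(\xi)g(\xi)$ to
$Y\times Y$. By Poincar\'e duality, it suffices to show that every such
$\gamma$ is annihilated by $\alpha\otimes 1-1\otimes\alpha$.

By Lemma \ref{vandermonde}, $\gamma$ is the pushforward of
$(\eta_1\cdots\eta_k)^n g(\eta)$ from $\Fl_k(S\oplus S')$. Now
$(\eta_1\cdots\eta_k)^n$ is the top Chern class of $\Hom(U_k,V)$. This
bundle has the section $(v,v')\mapsto v-v'$, which can vanish only
where $S=S'$. Hence $\gamma$ restricts to zero on the complement of
the diagonal, that is, $\gamma$ is the Gysin image of a class on the
diagonal. Since $\alpha\otimes 1-1\otimes\alpha$ vanishes on the
diagonal, the projection formula completes the proof.
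\end{proof}

Let $F_r$ be the variety of $r$-tuples of linearly independent points
of $\mP^{k-1}$. It is a bundle of affine spaces over $\Fl_r(\mC^k)$.
Thus, the ring
$$
A_r=H^*(F_r)=H^*(\Fl_r(\mC^k))
$$
vanishes in degrees greater than $r(2k-r-1)$. It is generated by the
classes $\eta_j$, which are the hyperplane classes of $F_r$; in
particular $\eta_j^k=0$. So we may define a ring homomorphism
$$
\eps:H^*(J_r)\to(R/I)\otimes A_r,\qquad
\beta\otimes\beta'\mapsto\beta'_0\,(\beta\bmod I),\quad
\xi_j\mapsto\eta_j,
$$
where $\beta'_0\in\mQ$ is the component of degree $0$ of $\beta'$.
Exchanging the two factors of $Y\times Y$ gives an involution of $J_r$
that fixes the $\xi_j$. Let $\eps'$ be the composition of $\eps$ with
this involution, and let $\eps_i$, $\eps'_i$ be the components of
$\eps$, $\eps'$ in $(R/I)^i\otimes A_r$.

Let $J_r^\circ\subset J_r$ be the open subset of those tuples
$([v_1,v_1'],\ldots,[v_r,v_r'])$ such that the $v_j$ are linearly
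independent, and the $v'_j$ as well. Notice that $\eps$ and $\eps'$
vanish on the kernel of the restriction to $J_r^\circ$. Indeed, fix a
frame $\psi_0\in\tY$, and consider the morphism
$$
\tY\times F_r\to J_r^\circ,\qquad
(\psi,[b_1],\ldots,[b_r])\mapsto([\psi(b_j),\psi_0(b_j)])_{1\leq j\leq r}.
$$
The pullback of $H^*(J_r)$ under this morphism is $\eps$, followed by
the map $(R/I)\otimes A_r\to H^*(\tY)\otimes A_r$, and the latter is
injective by Lemma \ref{frames}. The case of $\eps'$ follows by
symmetry.

For $0\leq r\leq k$ and $i\geq 1$, we consider the following property:
$$
\eps_i(y)=\eps'_i(y)\text{ for all }y\in H^*(J_r)
\text{ such that }(\xi_1\cdots\xi_r)^n\,y=0. \leqno(P_{r,i})
$$
It holds trivially for $r=0$. On the other hand, $\Delta(\eta)\neq 0$
in $A_k$, since this is the Euler class of $\Fl_k(\mC^k)$ up to sign.
For $\alpha\in R^i$, the maps $\eps_i$ and $\eps'_i$ take the opposite
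values $\pm(\alpha\bmod I)\otimes\Delta(\eta)$ on
$\Delta(\xi)(\alpha\otimes 1-1\otimes\alpha)$. So Lemma \ref{relation}
yields
$$
(P_{k,i})~\Longrightarrow~(R/I)^i=0. \leqno(4)
$$

We shall give two criteria for $(P_{r,i})$. The first one applies when
$i$ is small with respect to $r$. Put
$$
\delta_r=r(n-2k+r)-2c,
$$
so that $\delta_k=m-c$.

\begin{lemma}\label{step}
If $1\leq r\leq k$ and $i\leq\delta_r$, then $(P_{r-1,i})$ implies
$(P_{r,i})$.
\end{lemma}

\begin{proof}
Let $y\in H^d(J_r)$ be annihilated by $(\xi_1\cdots\xi_r)^n$. We may
assume that $d\leq i+r(2k-r-1)$, since otherwise $\eps_i(y)$ and
$\eps'_i(y)$ vanish. Then $d\leq r(n-1)-2c$.

Along a fiber of $J_r^\circ\to\mP(V\oplus V)^r$, each of $S$ and $S'$
contains a fixed subspace of dimension $r$. So these fibers have
dimension at most $\varphi=2(k-r)(n-k)$. Since
$$
\dim(J_r)-\varphi-rn=r(n-1)-2c,
$$
Theorem \ref{kernel} applies with $a=(n,\ldots,n)$. It yields
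$y=y^\circ+y_1+\cdots+y_r$, where $y^\circ$ vanishes on $J_r^\circ$ and
$y_j$ is annihilated by $\prod_{l\neq j}\xi_l^n$. We saw that
$\eps(y^\circ)=\eps'(y^\circ)=0$.

Forgetting the $j$th point makes $J_r$ a projective bundle over
$J_{r-1}$. Thus, we may write uniquely
$y_j=\sum_{e=0}^{2k-1}y_{j,e}\,\xi_j^e$ with
$y_{j,e}\in H^*(J_{r-1})$, and each $y_{j,e}$ is annihilated by
$\prod_{l\neq j}\xi_l^n$. The maps $\eps$ and $\eps'$ are compatible
with the pullbacks under $J_r\to J_{r-1}$ and $F_r\to F_{r-1}$. Hence
$(P_{r-1,i})$ gives $\eps_i(y_j)=\eps'_i(y_j)$.
\end{proof}

The second criterion applies to all $i$, once the cohomology of $Y$ is
known in low degrees.

\begin{lemma}\label{dominant}
Let $1\leq r\leq k-1$ and $\rho=r(k-r)$. Assume that $a_{(c)}\neq 0$,
that $\rho+c\leq n-k$, and that $H^j(X)\to H^j(Y)$ is surjective for
all $j\leq 2\rho$. Then $(P_{r,i})$ holds for all $i\geq 1$.
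\end{lemma}

\begin{proof}
Let $y=\sum_\mu y_\mu\,\xi^\mu$ be annihilated by
$(\xi_1\cdots\xi_r)^n$, where $y_\mu\in R\otimes R$. We show that
$\eps(y)=0$; then $\eps'(y)=0$ by symmetry.

By Poincar\'e duality, the linear forms on $R/I$ are the maps
$\beta\mapsto\int_Y t\beta$, where $t\in R$ and $tI=0$. Fix such a
class $t$. Let $q_\mu\in R$ be the pushforward of
$(t\otimes 1)\,y_\mu$ under the second projection, and put
$$
q=\sum_\mu q_\mu\,\eta^\mu\in H^*(\Fl_r(S)),
$$
the flag bundle being taken over $Y$. The image of $\eps(y)$ in $A_r$
under our linear form is the restriction of $q$ to a fiber of
$\Fl_r(S)\to Y$. We have to show that this restriction is zero.

Since $tI=0$, we have
$(t\otimes 1)\,h_e(S\oplus S')=t\otimes h_e(S)$ for all $e$. In other
words, after multiplication by $t\otimes 1$, the $e$th power of the
hyperplane class of $\mP(S\oplus S')$ has the same pushforward as the
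$(e-k)$th power of that of $\mP(S')$, for $e\geq k$. Let
$\zeta_1,\ldots,\zeta_r$ be the hyperplane classes of $\mP(S)^r$ over
$Y$. For any $\beta\in R$ and any polynomial $g$ with rational
coefficients, we obtain
\begin{align*}
0&=\int_{J_r}(t\otimes 1)\,y\,(1\otimes\beta)\,
\Delta(\xi)\,g(\xi)\,(\xi_1\cdots\xi_r)^n\\
&=\int_{\mP(S)^r}\Big(\sum_\mu q_\mu\zeta^\mu\Big)\,\beta\,
\Delta(\zeta)\,g(\zeta)\,(\zeta_1\cdots\zeta_r)^{n-k}\\
&=\int_{\Fl_r(S)}q\,\beta\,g(\eta)\,(\eta_1\cdots\eta_r)^{n-k},
\end{align*}
where the last equality follows from Lemma \ref{vandermonde}.
Therefore $q\,c_r(U^*)^{n-k}=0$, where $U=U_r$.

The ring $H^*(\Fl_r(S))$ is a free module over $H^*(\Gr_r(S))$, with a
basis of monomials in the $\eta_j$. Expanding $q$ in this basis, we are
reduced to the following assertion: a homogeneous class
$p\in H^*(\Gr_r(S))$ such that $p\,c_r(U^*)^{n-k}=0$ restricts to zero
on the fibers over $Y$. These fibers have dimension $\rho$, so we may
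assume that $p$ has degree at most $2\rho$. Then, by assumption, $p$
extends to a class $\tilde p$ on the variety $Z$ of all pairs
$U\subset S\subset V$ of dimensions $r$ and $k$. And we have
$$
\tilde p\,[Y]\,c_r(U^*)^{n-k}=0\quad\text{in }H^*(Z).
$$

Fix a point $S_0\in Y$. Then $c_r(U^*)^{n-k}$ is the class of
$$
Z_0=\{(U,S)\in Z~\vert~U\subset S_0\},
$$
which is the Grassmann bundle $\Gr_{k-r}(V/U)$ over $\Gr_r(S_0)$. Since
$H^*(Z)\to H^*(Z_0)$ is surjective, Poincar\'e duality yields
$\tilde p\,[Y]=0$ in $H^*(Z_0)$.

In degrees at most $2(n-k)$, the ring $H^*(Z_0)$ coincides with the
polynomial ring over $H^*(\Gr_r(S_0))$ in the Chern classes of $S/U$.
Our relation has degree at most $2(\rho+c)\leq 2(n-k)$, and hence holds
in that polynomial ring. Now the class $[Y]$ has a nonzero restriction
to the fibers of $Z_0\to\Gr_r(S_0)$. For each $\sigma_\lambda$ restricts
to zero or to the Schubert class with the same index, and the latter
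case occurs for $\lambda=(c)$. Thus, the polynomial $[Y]$ is nonzero
modulo the maximal ideal of $H^*(\Gr_r(S_0))$. Filtering by the powers
of that ideal, we see that $[Y]$ is not a zero divisor. So $\tilde p$
vanishes on $Z_0$. Since $Z_0$ contains the fiber of $\Gr_r(S)$ at
$S_0$, the assertion is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Let $1\leq i\leq m-c$, and assume by induction that restriction is
surjective in all degrees less than $i$. We prove $(P_{r,i})$ for
$r=1,\ldots,k$ in turn. If $i\leq\delta_r$, it follows from
$(P_{r-1,i})$ by Lemma \ref{step}. Otherwise $r<k$, since
$\delta_k=m-c$. Moreover,
$$
\delta_r-2r(k-r)=r(n-4k+3r)-2c\geq n-4k+3-2c\geq 0,
$$
so that $2r(k-r)<i$. We also have
$r(k-r)+c\leq\lfloor k^2/4\rfloor+c\leq n-k$. Hence $(P_{r,i})$ holds by
Lemma \ref{dominant}. Thus $(P_{k,i})$ holds, and $(R/I)^i=0$ by (4).
\end{proof}

\section{Grassmannians of lines}

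We now assume that $k=2$ and that $Y$ is cumbersome. The integer
$m-c=2(n-2-c)$ is even, and Theorem \ref{lines} is obvious unless it
is positive. So we also assume that
$$
c\leq n-3,\quad\text{that is,}\quad m\geq n-1.
$$
In order to apply Lemma \ref{dominant} with $r=1$, we must first treat
the degrees $1$ and $2$.

Let $\pi:\mP(S)\to Y$ be the universal line, with hyperplane class
$\zeta$, and put $h=\sigma_{(1)}$. Then $H^*(\mP(S))=R\oplus R\zeta$,
and we have
$$
\zeta^n=0,\qquad \sigma_{(1,1)}=\zeta(h-\zeta),\qquad
\pi_*\big(\zeta^{\lambda_1+1}(h-\zeta)^{\lambda_2}\big)=\sigma_\lambda.
$$
Define the {\it length} of a class $u\in H^*(\mP(S))$ as the smallest
integer $\ell(u)\geq 0$ such that $\zeta^{\ell(u)}u=0$. Notice that
$\ell(1)=n$, since $\pi_*(\zeta^{n-1})=\sigma_{(n-2)}$ is nonzero on
$Y$.

\begin{lemma}\label{lengths}
Any nonzero class $u\in H^*(\mP(S))$ of degree $1$ or $2$ satisfies
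$\ell(u)\geq n/2$. If equality holds, then $u$ has degree $2$, and is
unique up to a scalar.
\end{lemma}

\begin{proof}
Consider first the case where $u\in R^i$, with $i=1$ or $2$. By the
hard Lefschetz theorem, $uh^{m-i}\neq 0$. Hence $u\sigma_\lambda\neq 0$
for some partition $\lambda=(\lambda_1,\lambda_2)$ of $m-i$. It
follows that $\zeta^{\lambda_1+1}u\neq 0$, so that
$$
\ell(u)\geq\lambda_1+2\geq (m+2)/2>n/2.
$$

In the remaining case, $u$ has degree $2$ and $\pi_*u$ is a nonzero
scalar. Let $e=\lfloor m/2\rfloor$. Since $Y$ is cumbersome, the class
$\sigma_{(e,e)}=\zeta^e(h-\zeta)^e$ is nonzero on $Y$. Therefore
$\pi_*(u\,\sigma_{(e,e)})\neq 0$, and
$$
\ell(u)\geq e+1\geq(m+1)/2\geq n/2.
$$
Finally, the classes of degree $2$ and length at most $n/2$ form a
vector space. By the first case, it meets the hyperplane $R^2$ of
$H^2(\mP(S))$ trivially. So it has dimension at most $1$.
\end{proof}

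\begin{lemma}\label{low}
The property $(P_{1,i})$ holds for $i=1$ and $i=2$.
\end{lemma}

\begin{proof}
Let $y=\sum_e y_e\,\xi_1^e\in H^*(J_1)$ be annihilated by $\xi_1^n$,
where $y_e\in R\otimes R$. On $\mP(S)\times\mP(S)$, with hyperplane
classes $\zeta$ and $\zeta'$, consider the classes
$$
\hat y=\sum_e y_e\,\zeta^e,\qquad
\Theta=\sum_{a+b=n-1}\zeta^a\zeta'^{\,b}.
$$
Then $(\zeta-\zeta')\Theta=0$. Since $h_b(S')=0$ for $b>n-2$, the
pushforward of $\zeta^e\Theta$ to $Y\times Y$ is
$h_{n+e-3}(S\oplus S')$, which is also that of $\xi_1^{n+e}$. It follows
that $\hat y\,\Theta$ is orthogonal to all classes on
$\mP(S)\times\mP(S)$, that is, $\hat y\,\Theta=0$.

We define homomorphisms $\eps$ and $\eps'$ from
$H^*(\mP(S)\times\mP(S))$ to $(R/I)\otimes A_1$ by the same rules as
before on $R\otimes R$, and by sending both $\zeta$ and $\zeta'$ to the
generator $\eta$ of $A_1=\mQ[\eta]/(\eta^2)$. They annihilate
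$\zeta-\zeta'$, and they satisfy $\eps(\hat y)=\eps(y)$ and
$\eps'(\hat y)=\eps'(y)$.

Write $H^*(\mP(S))$ as a direct sum of cyclic $\mQ[\zeta]$-modules,
with homogeneous generators $u_s$ of lengths $\ell_s\leq n$. We may
take $u_0=1$. Multiplication by $\Theta$ preserves each summand
$\mQ[\zeta]u_s\otimes\mQ[\zeta]u_{s'}$. Modulo $\zeta-\zeta'$, this
summand is spanned by the classes
$$
z=\zeta^e u_s\otimes u_{s'}\qquad(e\geq 0),
$$
which have distinct degrees. By the formula for $\Theta$, we have
$z\,\Theta=0$ if and only if
$$
e\geq\ell_s+\ell_{s'}-n. \leqno(5)
$$
Thus, modulo $\zeta-\zeta'$, the class $\hat y$ is a linear combination
of classes $z$ satisfying (5). It suffices to check that
$\eps_i(z)=\eps'_i(z)$ for each of them.

By symmetry, we may assume that $\eps_i(z)\neq 0$. Then $u_{s'}$ has a
nonzero restriction to the fibers of $\pi$, so that its degree is $0$
or $2$. In the former case $\ell_{s'}=n$, and (5) gives $z=0$, a
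contradiction. So $u_{s'}$ has degree $2$, and contributes a factor
$\eta$ to $\eps(z)$. Since $\eta^2=0$, it follows that $e=0$ and that
$u_s$ has degree $i$. Now (5) reads $\ell_s+\ell_{s'}\leq n$. By Lemma
\ref{lengths}, this forces $s=s'$. Then $z=u_s\otimes u_s$ is invariant
under the exchange of factors, whence $\eps_i(z)=\eps'_i(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lines}]
We have $\delta_2=m-c$. So, by Lemma \ref{step} and (4), the property
$(P_{1,i})$ implies $(R/I)^i=0$ whenever $1\leq i\leq m-c$. By Lemma
\ref{low}, restriction is therefore surjective in degrees at most $2$.
Since $1+c\leq n-2$, we may now apply Lemma \ref{dominant} with $r=1$.
It yields $(P_{1,i})$ for all $i\geq 1$, and hence the surjectivity of
restriction in all degrees at most $m-c$.

It remains to check injectivity. Let $\gamma$ be a nonzero class on
$X$ of degree $i\leq m-c$. The product $\gamma\,[Y]$ has degree
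$i+2c\leq 2(n-2)$, and in such degrees $H^*(X)$ coincides with the
polynomial ring $\mQ[c_1(S),c_2(S)]$. Thus $\gamma\,[Y]\neq 0$, so
that $\gamma$ has a nonzero restriction to $Y$.
\end{proof}

\end{document}
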